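\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{remark}
\newtheorem{cla}{Step}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\K}{\mathcal{K}}
\numberwithin{equation}{section}

\title{Nodal solutions of the fractional Brezis--Nirenberg problem\\ in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $s\in(0,1)$, $N>2s$ and $p=\frac{N+2s}{N-2s}$. The fractional Brezis--Nirenberg problem in a bounded domain $\Omega\subset\R^N$ is
\begin{equation}\label{BN}
\begin{cases}\Ds u=\lambda u+|u|^{p-1}u&\text{in }\Omega,\\ u=0&\text{in }\R^N\setminus\Omega.\end{cases}
\end{equation}
Its lack of compactness is governed by the limit equation
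\begin{equation}\label{Y}
\Ds u=|u|^{p-1}u\quad\text{in }\R^N,\qquad u\in\mathcal D^s(\R^N).
\end{equation}

Positive solutions behave as in the case $s=1$ studied in \cite{BN}. Those of \eqref{Y} are the \emph{bubbles}
\[
c_{N,s}\Big(\frac{\mu}{\mu^2+|x-x_0|^2}\Big)^{\frac{N-2s}2},\qquad\mu>0,\ x_0\in\R^N,
\]
by Chen, Li and Ou \cite{CLO} and Li \cite{Li}. Problem \eqref{BN} has a positive solution for all small $\lambda>0$ if $N\ge4s$, by Servadei and Valdinoci \cite{SV}, and has none for $\lambda=0$ in star-shaped domains \cite{RS2}.

Sign-changing solutions are much less understood. For $s=1$ and $N\ge7$, Cerami, Solimini and Struwe \cite{CSS} found radial solutions in a ball with any prescribed number of nodes. Their argument treats the nodal regions separately, which cannot be done for a nonlocal operator. Cora and Iacopetti (\cite[Chapter 2]{Cora}, \cite{CI}) constructed least energy radial nodal solutions for $N>6s$. They showed that for small $\lambda$ these change sign at most twice, and exactly once if in addition $N\ge7$ and $s$ is close to $1$. They also singled out the basic obstacle: there is no uniqueness theorem for a Cauchy problem to prevent a nodal solution from vanishing in a degenerate way. This leads to the following questions.

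\medskip
\textbf{Problem a):} What are the solutions of \eqref{Y} if no sign is assumed?

\smallskip
Nodal solutions exist for $s=1$ \cite{Ding}, for $N\ge3$ and $s>\frac12$ \cite{GM}, and for $N=2$ and $s=\frac12$ \cite{CFG}. We know of no pair $(N,s)$ for which all solutions have been classified.

\medskip
\textbf{Problem b):} Can a nodal solution have a multiple zero? Can $u/\delta^s$, where $\delta=\operatorname{dist}(\cdot,\partial\Omega)$, vanish on $\partial\Omega$?

\smallskip
The first question contains Problem a) of \cite[Chapter 2]{Cora}. The second is the reason why Ros-Oton and Serra \cite{RS2} left open the nonexistence of nodal solutions of \eqref{BN} for $\lambda=0$ in star-shaped domains. For Hopf-type results on sign-changing solutions see \cite{DSV}.

\medskip
\textbf{Problem c):} For which $\lambda$ does \eqref{BN} have nodal solutions, and can the number of nodes be prescribed?

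\medskip
We study these problems for $N=1$, with no symmetry or minimality assumption. The classical thresholds $N\ge4s$ and $N>6s$ are both present in this dimension, where they read $s\le\frac14$ and $s<\frac16$. Let $I=(-1,1)$, and let $\lambda_1<\lambda_2\le\dots$ be the Dirichlet eigenvalues of $\Ds$ in $I$. We prove four theorems.

\begin{teo}\label{T1}
Let $N=1$ and $s\in(0,\frac12)$. Every nontrivial weak solution of \eqref{Y} is a bubble or the opposite of a bubble.
\end{teo}

\begin{teo}\label{T2}
Let $s\in(0,1)$, and let $f$ be locally Lipschitz with $F(t):=\int_0^tf\ge0$ for all $t\in\R$. Let $u\not\equiv0$ be a bounded weak solution of
\begin{equation}\label{gen}
\Ds u=f(u)\quad\text{in }I,\qquad u=0\quad\text{in }\R\setminus I.
\end{equation}
Then:
\begin{enumerate}[i)]
\item $u/\delta^s$ does not vanish at $\pm1$;
\item $u$ has finitely many zeros in $I$, and $u'\neq0$ at each of them;
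\item if $s>\frac14$, then $\|u\|_{L^2}\le C\,|(u/\delta^s)(1)|$, where $C$ depends only on $s$, and not on $f$ or $u$.
\end{enumerate}
\end{teo}

\begin{teo}\label{T3}
Let $N=1$, $s\in(0,\frac12)$ and $\Omega=I$.
\begin{enumerate}[i)]
\item For $\lambda=0$, Problem \eqref{BN} has only the trivial solution. The same holds for finite energy solutions on a half-line.
\item If $s>\frac14$, there is $\lambda_*>0$ such that \eqref{BN} has only the trivial solution for every $\lambda<\lambda_*$.
\end{enumerate}
Hence nontrivial solutions exist for arbitrarily small $\lambda>0$ if and only if $s\le\frac14$.
\end{teo}

\begin{teo}\label{T4}
Let $N=1$, $\Omega=I$ and $k\ge1$.
\begin{enumerate}[i)]
\item If $s<\frac16$, then for every $\lambda\in(0,\lambda_k)$ Problem \eqref{BN} has a solution with exactly $k-1$ zeros in $I$, all simple.
\item If $s\in(0,1)$, $q>1$ and $(1-2s)q<1+2s$, the same holds for Problem \eqref{gen} with $f(u)=\lambda u+|u|^{q-1}u$, for every $\lambda\in[0,\lambda_k)$.
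\end{enumerate}
\end{teo}

Theorem \ref{T3} gives a negative answer to the one-dimensional fractional version of Brezis' question on nodal solutions in the critical dimensions. For $s=1$ in a ball of $\R^3$ the answer is positive \cite{SWY}. Theorem \ref{T4} is the counterpart of the theorem of Cerami, Solimini and Struwe. To our knowledge it is the first nonperturbative existence result for $\Ds$ with an arbitrary prescribed number of nodes. The zeros of the linear eigenfunctions were recently counted by Zhang \cite{Zhang}. We do not treat radial solutions for $N\ge2$, nor the analogue of Theorem \ref{T4} i) for $\frac16\le s\le\frac14$.

\medskip
All proofs use one function $h$, a stream function for the horizontal momentum of the Caffarelli--Silvestre extension. Cabr\'e and Sol\`a-Morales \cite{CSM} and Cabr\'e and Sire \cite{CSi} introduced it, and applied the maximum principle to it, to prove a Hamiltonian identity and a Modica-type estimate for monotone layers. The corresponding radial monotonicity formula is the main tool of \cite{FLS}. We use that, for an arbitrary function $u$, it solves
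\[
\Delta_{\mathbb H}h=(1-2s)\,|\nabla_{\mathbb H}h|
\]
in the hyperbolic plane, and that for solutions of \eqref{gen} its boundary values in $I$ are $F(u)\ge0$. Thus $h$ is positive even when $u$ changes sign, and Harnack's inequality and Hopf's lemma apply to it. Hopf's lemma at a zero of $u$ shows that the zero is simple. If the zero is first sent to infinity by a Kelvin transform, it gives Theorem \ref{T1}.

Theorem \ref{T4} follows by global bifurcation from an a priori bound which assumes only a bound on the number of zeros. Under a bound on the energy, compactness for $s=1$ and $N>6$ is due to Devillanova and Solimini \cite{DS}. Part of our argument adapts Schoen's use of the sign of the Pohozaev term in blow-up analysis.

Section \ref{S2} collects known results, and Section \ref{S3} studies the function $h$. Theorem \ref{T1} is proved in Section \ref{S4}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S5}. Section \ref{S6} contains the a priori bounds, and Section \ref{S7} the proof of Theorem \ref{T4}. The Appendix deals with the eigenfunctions.

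\medskip
\textbf{Notation.} We set $a=1-2s\in(-1,1)$. If $a>0$, then $\frac1{p+1}=\frac a2$. Points of $\R^2_+$ are $z=(x,y)$ with $y>0$, and $d(z,z')$ is the distance in the hyperbolic metric $y^{-2}|\mathrm dz|^2$. Positive constants $c,C$ may change from line to line. We say that $u$ is \emph{regular} on an open subset of $\R$ if it is locally $C^\beta$ there for some $\beta>\max\{1,2s\}$.

\section{Preliminary results}\label{S2}

\subsection{Regularity and the Pohozaev identity}

Let $u$ be a bounded weak solution of \eqref{gen}. By \cite{RS1} (see \cite[Theorem 1.4]{RS2}), we have $u\in C^s(\R)$ and
\begin{equation}\label{reg}
[u]_{C^\beta(\{x\in I:\ \delta(x)\ge R\})}\le CR^{s-\beta}\qquad\text{for }s\le\beta<1+2s.
\end{equation}
Moreover $\|u/\delta^s\|_{C^\gamma(\bar I)}\le C\|f(u)\|_\infty$ for some $\gamma>0$. The Pohozaev identity \cite[Theorem 1.1]{RS2}, applied with two different origins, shows that $(u/\delta^s)^2$ has the same value at $\pm1$ and that
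\begin{equation}\label{poh}
\int_I\Big(F(u)-\frac a2uf(u)\Big)\de x=\Gamma(1+s)^2\,(u/\delta^s)^2(1).
\end{equation}

Let $s<\frac12$. Weak solutions of \eqref{BN} are bounded \cite{IMS}. Those of \eqref{Y} are locally bounded by \cite[Theorem 1.3]{Li}, hence regular. The Kelvin transform $u\mapsto|x|^{-a}u(1/x)$ preserves $\mathcal D^s(\R)$ and equation \eqref{Y}. We write $\kappa|x|^{-a}$ for the fundamental solution of $\Ds$. By \cite{CLO,Li}, every positive locally bounded solution of
\begin{equation}\label{int}
U=\kappa|x|^{-a}*U^p\quad\text{in }\R
\end{equation}
is a bubble.

\subsection{The extension}

Let $u\in L^1(\R;(1+|x|)^{-1-2s}\de x)$. Its extension \cite{CS} is
\[
W(x,y)=c_s\int_\R\frac{y^{2s}u(\xi)}{((x-\xi)^2+y^2)^{\frac12+s}}\de\xi,
\]
where the kernel has unit mass. It solves $\operatorname{div}(y^a\nabla W)=0$. Where $u$ is regular, the functions $W$, $W_x$ and $y^aW_y$ are continuous up to $y=0$. They are locally bounded in terms of the local $C^\beta$ norm and the weighted $L^1$ norm of $u$, and
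\[
-d_s\lim_{y\to0}y^aW_y=\Ds u,\qquad d_s=2^{2s-1}\Gamma(s)/\Gamma(1-s).
\]
The extension of the Kelvin transform of $u$ is $|z|^{-a}W(z/|z|^2)$. The extension $E$ of the fundamental solution of $\Ds$ is a positive multiple of $a^{-1}|z|^{-a}$, or of $-\log|z|$ if $a=0$.

We shall also use the interior estimates of \cite{FKS}: the local H\"older norm of a weak solution of $\operatorname{div}(|y|^a\nabla V)=0$ is controlled by its local $L^q(|y|^a)$ norm, for any $q>0$. By translation invariance the same is true for its derivatives in $x$.

\section{The Modica function}\label{S3}

\subsection{An equation in the hyperbolic plane}

Since $\operatorname{div}(y^a\nabla W)=0$, we have
\[
\partial_y(-y^aW_xW_y)=y^a(W_xW_{xx}-W_yW_{xy})=\tfrac12\partial_x\big(y^a(W_x^2-W_y^2)\big).
\]
So there is a smooth function $h$ on $\R^2_+$, unique up to a constant, with
\begin{equation}\label{defh}
h_x=-d_sy^aW_xW_y,\qquad h_y=\frac{d_s}2y^a(W_x^2-W_y^2).
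\end{equation}
We call it a \emph{Modica function} of $u$. On an interval where $u$ is regular, $h$ is continuous up to $y=0$ and
\begin{equation}\label{trace}
\frac{\mathrm d}{\mathrm dx}h(x,0)=u'\,\Ds u.
\end{equation}
In complex notation, \eqref{defh} reads
\begin{equation}\label{cplx}
h_x+ih_y=\frac{d_s}2\,i\,y^a(W_x+iW_y)^2.
\end{equation}
In particular $|\nabla h|=\frac{d_s}2y^a|\nabla W|^2$. Differentiating \eqref{defh} gives
\[
\Delta h=-d_sy^aW_y\Delta W+\frac ayh_y=\frac ay\big(d_sy^aW_y^2+h_y\big),
\]
that is,
\begin{equation}\label{eqh}
\Delta h=\frac ay|\nabla h|.
\end{equation}
After multiplication by $y^2$, this equation is invariant under hyperbolic isometries. The difference of a subsolution and a solution satisfies a linear elliptic inequality with locally bounded drift, so the comparison principle holds.

We need two families of explicit solutions. If $t$ is the distance from a point, the hyperbolic Laplacian of $\phi(t)$ is $\phi''+\phi'\coth t$. If $t$ is the signed distance from a geodesic, it is $\phi''+\phi'\tanh t$. Hence
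\[
\gamma_{z'}(z)=\int_{d(z,z')}^\infty\frac{e^{-at}}{\sinh t}\de t\quad(z\neq z'),\qquad
\omega_J(z)=c_a\int_{t_J(z)}^\infty\frac{e^{-at}}{\cosh t}\de t
\]
solve \eqref{eqh}. Here $J$ is an arc of $\R\cup\{\infty\}$, and $t_J$ is the signed distance from the geodesic joining its endpoints, negative on the side of $J$. The constant $c_a$ is chosen so that $\omega_J$ has boundary values $1$ inside $J$ and $0$ outside $\bar J$.

\begin{lemma}\label{pos}
Let $h\ge0$ solve \eqref{eqh} in $\R^2_+$. Then, with constants depending only on $s$:
\begin{enumerate}[i)]
\item $h(z)\le Ch(z')$ if $d(z,z')\le1$, and $y|\nabla h|\le Ch$;
\item $h(z)\ge c\,e^{-(1+a)d(z,z')}h(z')$ for all $z,z'$;
\item if $\liminf h\ge m$ at every point of an open arc $J$, then $h\ge m\,\omega_J$;
\item if $a\ge0$, then $\int_{-2}^2h(x,y)\de x\le Cy^{-a}h(0,1)$ for $0<y\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h$ solves a linear equation with drift bounded by $1/y$. So i) follows from Harnack's inequality and the gradient estimate. For ii), compare $h$ with $c\,h(z')\gamma_{z'}$ outside the unit hyperbolic ball about $z'$. For iii), compare $h$ with $m\,\omega_{J'}$ for $J'\Subset J$, and let $J'$ increase to $J$.

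In iv) we may take the height to be $\eta\le\frac14$. Let $J_j\subset[-3,3]$ be a maximal family of intervals of length $\eta$, separated by gaps of length $\eta$, and let $m_j=\inf_{J_j}h(\cdot,\eta)$. Since $a\ge0$, each function $\omega_{J_j}(x,y-\eta)$ is a subsolution of \eqref{eqh} in $\{y>\eta\}$, and sums of subsolutions are subsolutions. By comparison,
\[
h(0,1)\ge\sum_jm_j\,\omega_{J_j}(0,1-\eta)\ge c\,\eta^{1+a}\sum_jm_j.
\]
By i), $\int_{-2}^2h(x,\eta)\de x\le C\eta\sum_jm_j$, and the claim follows.
\end{proof}

\subsection{Local estimates}

In this subsection $h\ge0$ is a Modica function of $u$, and constants depend only on $s$. If $h(x_0,r)>0$, set $b=r^sh(x_0,r)^{1/2}$. Replacing $u$ by $b^{-1}u(x_0+r\,\cdot)$ reduces the next two lemmas to the case $x_0=0$, $r=1$, $h(0,1)=1$. In that case Lemma \ref{pos} i), ii) and \eqref{cplx} give
\begin{equation}\label{norm}
h\ge cy^{1+a},\qquad|\nabla W|\le Cy^{-1-a}\qquad\text{in }Q=(-2,2)\times(0,1).
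\end{equation}
In particular, $W-W(0,1)$ is bounded in $L^1(Q;y^a)$. If instead $h(x_0,r)=0$, then $h\equiv0$ and $u$ is constant, so there is nothing to prove.

\begin{lemma}\label{dir}
If $u=0$ on $(x_0-2r,x_0+2r)$, then $h(x_0,r)\le Ch(x_0,0)$.
\end{lemma}

\begin{proof}
We normalize as above. The odd reflection of $W_x$ solves $\operatorname{div}(|y|^a\nabla V)=0$. By \eqref{norm} it is bounded in $L^q(|y|^a)$ for $q<1$. Hence $|W_x(0,y)|\le Cy^\gamma$ for some $\gamma>0$. By \eqref{defh} and \eqref{norm},
\[
cy^{1+a}\le h(0,y)\le h(0,0)+Cy^{1+a+2\gamma}.
\]
A small fixed $y$ gives $h(0,0)\ge c$.
\end{proof}

\begin{lemma}\label{lobe}
Suppose that on $(x_0-2r,x_0+2r)$ the function $u$ is regular and
\[
u\ge0,\qquad g:=\Ds u\ge0,\qquad h(\cdot,0)\le ug.
\]
Let $b=r^sh(x_0,r)^{1/2}$. Then:
\begin{enumerate}[i)]
\item $\int_{x_0-r}^{x_0+r}g\de x\le Cr^ab$;
\item $u\ge cb$ on some subinterval of $(x_0-r,x_0+r)$ of length $cr$.
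\end{enumerate}
\end{lemma}

\begin{proof}
We normalize as above. Let $\eta(x,y)=\eta_1(x)\eta_2(y)\ge0$ be a cut-off function supported in $(-2,2)\times[0,1)$ and equal to $1$ near $[-1,1]\times\{0\}$. Then
\[
\int g\eta_1\de x=-d_s\int_Q(W-W(0,1))\operatorname{div}(y^a\nabla\eta)\de z\le C,
\]
which proves i).

For ii), write
\[
W=W(0,1)+\int_{-1}^1E(x-\xi,y)g(\xi)\de\xi+V.
\]
The function $V$ is bounded in $L^1(Q;y^a)$ and has zero conormal derivative on $(-1,1)$. By even reflection, $V$ and its $x$-derivatives satisfy uniform H\"older bounds on $[-\frac12,\frac12]\times[0,\frac12]$. Fix $\beta$ with $\frac{1+a}2<\beta<\min\{1,1+a\}$. Since $|E_x|\le C|z|^{-1-a}$, on this rectangle we have
\begin{equation}\label{dom}
|W_x(x,y)|\le C+C\,\Phi(x)\,y^{\beta-1-a},\qquad\Phi(x)=\int_{-1}^1\frac{g(\xi)\de\xi}{|x-\xi|^\beta}.
\end{equation}
By i), $\Phi$ is bounded in $L^1(-1,1)$.

Suppose that ii) fails for a normalized sequence $u_j$, with constants $c_j\to0$. The numbers $W_j(0,1)$ are bounded below, because $u_j\ge0$. They are bounded above, because otherwise a subsequence of $u_j$ would tend to $+\infty$ uniformly on $(-\frac12,\frac12)$. Passing to a subsequence, $g_j$ converges weakly to a measure on $[-1,1]$, $V_j$ converges together with its $x$-derivatives, $W_j\to\bar W$, and $h_j\to\bar h$.

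Let $\bar u$ be the trace of $\bar W$. Then $u_j\to\bar u$ in $L^1(-\frac12,\frac12)$. Since $E(\cdot,0)$ is lower semicontinuous and $g_j\ge0$, we also have $\liminf u_j(x_j)\ge\bar u(x)$ whenever $x_j\to x$. The failure of ii) therefore forces $\bar u\le0$, so $\bar u=0$ a.e.\ in $(-\frac12,\frac12)$. It follows that the potential part of $\bar W$ has a smooth trace on this interval, and that $\bar W_x(x,y)\to0$ as $y\to0$ for $|x|<\frac12$.

By Chebyshev's inequality there are points $x_j\in[-\frac14,\frac14]$ with $\Phi_j(x_j)+g_j(x_j)\le C$ and $u_j(x_j)\to0$. We may assume that $x_j\to\bar x$. By \eqref{defh},
\[
h_j(x_j,y)\le u_j(x_j)g_j(x_j)+\frac{d_s}2\int_0^yt^a\,\partial_xW_j(x_j,t)^2\de t.
\]
By \eqref{dom} and the choice of $\beta$, dominated convergence applies. We obtain
\[
\bar h(\bar x,y)\le\frac{d_s}2\int_0^yt^a\,\bar W_x(\bar x,t)^2\de t=o(y^{1+a}),
\]
which contradicts \eqref{norm}.
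\end{proof}

\subsection{A topological lemma}

\begin{lemma}\label{top}
Let $h\ge0$ be a Modica function of $u$, and let $x_1<x_2<x_3<x_4$. Suppose that $u$ is regular near $[x_1,x_2]\cup[x_3,x_4]$, and that
\[
\Ds u<0\ \text{ on }[x_1,x_2]\cap\{h(\cdot,0)>0\},\qquad\Ds u>0\ \text{ on }[x_3,x_4]\cap\{h(\cdot,0)>0\}.
\]
Let $S$ be the semicircle from $x_1$ to $x_4$. Let $P$ be a path from $x_2$ to $x_3$ below $S$, made of two vertical segments and a horizontal one. Then $\min_Ph\le\max_Sh$.
\end{lemma}

\begin{proof}
Suppose not, and fix $t_1,t_2$ with $\max_Sh<t_1<t_2<\min_Ph$. If $\varepsilon$ is small, then at the points where $h(x,\varepsilon)\ge t_1$ we have
\begin{equation}\label{signs}
W_y(x,\varepsilon)>0\ \text{ if }x\in[x_1,x_2],\qquad W_y(x,\varepsilon)<0\ \text{ if }x\in[x_3,x_4].
\end{equation}
Choose a regular value $t\in(t_1,t_2)$ of both $h$ and $h(\cdot,\varepsilon)$. In the part of $\{y\ge\varepsilon\}$ between $P$ and $S$, the set $\{h=t\}$ separates $P$ from $S$. So it contains a simple arc which goes from the left bottom side to the right one and meets $\{y=\varepsilon\}$ transversally.

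By the theorem of turning tangents, the tangent angle $\vartheta$ of this arc has a continuous determination which starts in $(0,\pi)$ and ends in $(-\pi,0)$. By \eqref{cplx}, the tangent is a nonzero real multiple of $(W_y-iW_x)^2$. The multiple is positive if $\nabla h$ points to the inner side of the arc, and this is the case if we take the outermost such arc. Then
\[
W_y-iW_x=\pm|\nabla W|e^{i\vartheta/2}
\]
along the arc, with a fixed sign. Since $\cos(\vartheta/2)>0$ at both ends, $W_y$ has the same sign at both ends. This contradicts \eqref{signs}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

Let $u\not\equiv0$ solve \eqref{Y} with $N=1$, so that $a>0$. By the classification of positive solutions, it suffices to show that $u$ has no zeros. After a translation, suppose that $u(0)=0$.

Let $v$ be the Kelvin transform of $u$, and let $V(z)=|z|^{-a}W(z/|z|^2)$ be its extension. The function $v$ solves \eqref{Y} and is regular on $\R$. By \eqref{trace} it has a Modica function $h$ with
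\[
h(x,0)=\frac{|v(x)|^{p+1}}{p+1}\ge0.
\]
The functions $W$, $W_x$ and $y^aW_y$ are bounded near the origin. Hence, for large $|z|$,
\[
|\nabla h|=\frac{d_s}2y^a|\nabla V|^2\le Cy^a|z|^{-2a-2}+Cy^{-a}|z|^{2a-4}.
\]
So the oscillation of $h$ on the semicircle $|z|=R$ is $O(R^{-1-a}+R^{a-3})$. Since $v\to0$ at infinity, so does $h$. By the comparison principle $h\ge0$. As $h\not\equiv0$, Lemma \ref{pos} ii) gives
\begin{equation}\label{low}
h(0,y)\ge c\,y^{-1-a}\qquad\text{for }y\ge1.
\end{equation}

On the other hand, $W(0,0)=u(0)=0$, and therefore
\[
V_y(0,t)=-at^{-a-1}W(0,1/t)-t^{-a-2}W_y(0,1/t)=o(t^{-a-1})\qquad\text{as }t\to\infty.
\]
It follows that
\[
h(0,y)=\frac{d_s}2\int_y^\infty t^a(V_y^2-V_x^2)(0,t)\de t\le\frac{d_s}2\int_y^\infty t^aV_y(0,t)^2\de t=o(y^{-1-a}).
\]
This contradicts \eqref{low}.\qed

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{S5}

\begin{prop}\label{ham}
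Let $u$ be as in Theorem \ref{T2}, and set $H=\frac12\Gamma(1+s)^2(u/\delta^s)^2(1)$. Then $H>0$, and $u$ has a Modica function $h\ge0$ such that
\[
h(\cdot,0)=F(u)\ \text{ in }I,\qquad h(\cdot,0)=H\ \text{ in }\R\setminus\bar I,\qquad cH\le h(0,1)\le CH.
\]
The constants depend only on $s$.
\end{prop}

\begin{proof}
By \eqref{trace} we can normalize $h$ so that $h(\cdot,0)=F(u)$ in $I$, and $h(\cdot,0)$ is constant on each of the two exterior half-lines. For large $|z|$ we have $|W_x|\le C|z|^{-2}$ and $|y^aW_y|\le C|z|^{-1-2s}$, so the oscillation of $h$ on $|z|=R$ tends to zero. Hence the two constants have a common value $H'$, and $h\to H'$ at infinity.

The function $h$ is bounded. Indeed, apply the estimates for the extension to $R^{-s}u(\pm1+R\,\cdot)$ and use \eqref{reg}. This gives $|W_x|\le CR^{s-1}$ and $|y^aW_y|\le CR^{-s}$ on the semicircle of radius $R$ about $\pm1$. So the oscillation of $h$ on that semicircle is bounded independently of $R$.

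Next we show that $H'=H$. The extension minimizes $d_s\int y^a|\nabla W|^2$ for a given trace, and the minimum is $\int_Iuf(u)$. Comparing with $W(x,ty)$, $t>0$, shows that $W_x$ and $W_y$ carry the fractions $s$ and $1-s$ of this energy. Therefore
\[
\int_I(F(u)-H')\de x=-\int_{\R^2_+}h_y\de z=\frac a2\int_Iuf(u)\de x,
\]
and $H'=H$ by \eqref{poh}.

All boundary values of $h$ away from $\pm1$ are thus nonnegative. Let $I^c$ be the arc complementary to $I$. If $m=\inf h$ were negative, Lemma \ref{pos} iii) would give
\[
h-m\ge|m|\max\{\omega_I,\omega_{I^c}\}\ge c|m|\qquad\text{in }\R^2_+,
\]
which is absurd. So $h\ge0$, and then $h\ge H\omega_{I^c}$. Lemma \ref{dir} with $x_0=3$ and $r=1$, together with Lemma \ref{pos} i), gives $h(0,1)\le CH$. If $H=0$, then $h\equiv0$, so $W$ is constant and $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Statement i) is the inequality $H>0$.

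If $x_0\in I$ and $u(x_0)=0$, then $h(x_0,0)=0$. Lemma \ref{pos} ii) gives, as $y\to0$,
\[
cHy^{1+a}\le h(x_0,y)\le\frac{d_s}2\int_0^yt^aW_x(x_0,t)^2\de t=\frac{d_s}{2(1+a)}\big(u'(x_0)^2+o(1)\big)y^{1+a}.
\]
So every zero is simple. By i), zeros cannot accumulate at $\pm1$. This proves ii).

For iii), we have $|\nabla W|^2\le Cy^{-1-a}h$ by \eqref{cplx} and Lemma \ref{pos} i). If $0\le a<\frac12$, Lemma \ref{pos} iv) gives
\[
\|W_y(\cdot,y)\|_{L^2(-2,2)}\le C\sqrt H\,y^{-\frac12-a}.
\]
If $a<0$, \eqref{norm} gives the bound $C\sqrt H\,y^{-1-a}$ instead. In both cases the bound is integrable on $(0,1)$, so $\|u-W(\cdot,1)\|_{L^2(-2,2)}\le C\sqrt H$. The oscillation of $W(\cdot,1)$ on $(-2,2)$ is also at most $C\sqrt H$. Since $u=0$ on $(1,2)$, we conclude that $\|u\|_{L^2}\le C\sqrt H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For a solution of \eqref{BN}, identity \eqref{poh} becomes
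\begin{equation}\label{pohBN}
s\lambda\int_Iu^2\de x=2H.
\end{equation}
Let $u\not\equiv0$. Then $\lambda\ge0$, so Theorem \ref{T2} applies. It gives $H>0$, hence $\lambda>0$. A Kelvin transform centred at an exterior point maps a half-line onto a bounded interval, so i) is proved. If $s>\frac14$, Theorem \ref{T2} iii) and \eqref{pohBN} give $H\le C\lambda H$, which proves ii). Existence for $s\le\frac14$ and small $\lambda>0$ is the result of \cite{SV}.
\end{proof}

\section{Uniform bounds in a nodal class}\label{S6}

\begin{lemma}\label{Hbound}
Let $s\in(0,1)$, $q>1$, $\lambda\ge0$ and $f(t)=\lambda t+|t|^{q-1}t$. If $u$ is a bounded solution of \eqref{gen} with at most $k$ zeros in $I$, then $\lambda+H\le C(s,q,k)$.
\end{lemma}

\begin{proof}
Let $r=\frac1{2(k+1)}$. After changing sign if necessary, $u>0$ on some interval $(x_0-2r,x_0+2r)\subset I$. Since $F(t)\le tf(t)$, Lemma \ref{lobe} applies. Its two conclusions together give $f(cb)\le Cb$, that is, $\lambda+b^{q-1}\le C$. By Proposition \ref{ham} and Lemma \ref{pos} ii), $b^2\ge cH$.
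\end{proof}

For subcritical $q$, Lemma \ref{Hbound} and \eqref{poh} bound the energy. In the critical case they bound only the $L^2$ norm. The next proposition shows that this is enough when $p<2$.

\begin{prop}\label{comp}
Let $s<\frac16$, $\bar\lambda>0$ and $k\ge0$. The solutions of \eqref{BN} in $I$ with $\lambda\ge\bar\lambda$ and at most $k$ zeros are uniformly bounded in $L^\infty$.
\end{prop}

\begin{proof}
Let $u_n$ be such solutions, with parameters $\lambda^{(n)}$. We omit the dependence of $f$ and $F$ on $n$, and we pass to subsequences freely.

By Lemma \ref{Hbound} and \eqref{pohBN}, the quantities $\lambda^{(n)}$, $H_n$ and $\|u_n\|_{L^2}$ are bounded. So $f(u_n)$ is bounded in $L^{2/p}$, and $2/p>1$. The Green operator $G$ of $I$ is compact in this space. Hence $u_n\to u_0$ a.e., and $f(u_n)\to f(u_0)$ in $L^1$.

By Proposition \ref{ham}, the Modica functions of $u_n$ converge to a Modica function $h_0\ge0$ of $u_0$. We call $x_0\in\bar I$ a \emph{blow-up point} if $(u_n)$ is unbounded in every neighbourhood of $x_0$. Near any other point of $I$, interior estimates show that $u_0$ is regular, that $u_n\to u_0$ in $C^1$, and that $h_0(\cdot,0)=F(u_0)$. We may assume that the zeros of $u_n$ converge. Let $Z$ be the finite set made of their limits and of $\pm1$.

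We must show that there are no blow-up points. For $v=u_n$ or $v=u_0$, for $\zeta\in\bar I$ and $0<R\le1$, set
\[
m(R)=\int_{|x-\zeta|<R}|f(v)|\de x,\qquad\Psi(R)=\int_I\frac{|f(v)|\de x}{\max\{R,|x-\zeta|\}^a}.
\]
We write $\Psi_v(\zeta,R)$ when the dependence matters. Then
\begin{equation}\label{dPsi}
-\Psi'(R)=aR^{-a-1}m(R).
\end{equation}

\begin{cla}\emph{Let $\theta=\frac{s(2-p)}{p-1}>0$. If $x_0$ is a blow-up point, then}
\begin{equation}\label{sing}
\Psi_{u_0}(x_0,R)\ge cR^{-\theta}\qquad\text{for all small }R.
\end{equation}
\end{cla}

Let $u=u_n$, and let $g=\Ds u\in L^1(\R)$, so that $u=\kappa|x|^{-a}*g$. Outside $I$ we have $|g|\le-\Ds G|f(u)|$. Since $G|f(u)|\ge0$, the potential of $|g|\mathbf 1_{\R\setminus I}$ is at most that of $|f(u)|$. Averaging over $(\zeta-R,\zeta+R)$ gives
\begin{equation}\label{bal}
\int_\R|g|\,w_R\de x\le C\Psi(R),\qquad w_R(x):=\max\{R,|x-\zeta|\}^{-a}.
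\end{equation}
Define
\[
T(x)=a\kappa\iint_{\xi<x<\eta}\frac{g(\xi)g(\eta)}{(\eta-\xi)^{a+1}}\de\xi\de\eta,\qquad
B(x)=\frac{a\kappa}2\iint_{\xi<x<\eta}\frac{g(\xi)g(\eta)(x-\xi)(\eta-x)}{(\eta-\xi)^{a+1}}\de\xi\de\eta.
\]
Away from $\pm1$ we have $T'=gu'$. Hence $T=0$ outside $\bar I$, and $T=F(u)-A$ in $I$ for a constant $A$. The second derivative of $(x-\xi)_+(\eta-x)_+$ is $(\eta-\xi)(\delta_\xi+\delta_\eta)-2\cdot\mathbf 1_{(\xi,\eta)}$. So, in the sense of distributions on $\R$,
\begin{equation}\label{B}
B''=\frac a2gu-T=(A-s\lambda^{(n)}u^2)\mathbf 1_I.
\end{equation}

Let $\varphi\ge0$ be a standard cut-off function, equal to $1$ for $|x-\zeta|\le R$ and to $0$ for $|x-\zeta|\ge2R$. For $\xi<\eta$,
\[
\Big|(\eta-\xi)(\varphi(\xi)+\varphi(\eta))-2\int_\xi^\eta\varphi\Big|\le CR^a(\eta-\xi)^{a+1}w_R(\xi)w_R(\eta).
\]
If both points are within $4R$ of $\zeta$, this follows from the error bound $CR^{-2}(\eta-\xi)^3$ of the trapezoidal rule. In the other cases it is immediate. By \eqref{bal}, we get $|\int B\varphi''|\le CR^a\Psi(R)^2$.

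Testing \eqref{B} with $\zeta=0$ and $R=1$ shows that $|A|\le C$. Testing it with general $\zeta$ and $R$ then gives
\[
\int_{|x-\zeta|<R}u^2\de x\le CR^a(1+\Psi(R))^2.
\]
By H\"older's inequality, $m(R)\le CR^{1-sp}(1+\Psi(R))^p$. Together with \eqref{dPsi}, this yields
\[
\frac{\mathrm d}{\mathrm dR}(1+\Psi)^{1-p}\le CR^{s(2-p)-1}.
\]
Since $|u(\zeta)|\le\kappa\Psi(0^+)$, integration gives
\[
(1+\Psi_{u_n}(\zeta,R))^{1-p}\le(1+|u_n(\zeta)|/\kappa)^{1-p}+CR^{s(2-p)}.
\]
Taking $\zeta=\zeta_n\to x_0$ with $|u_n(\zeta_n)|\to\infty$ proves \eqref{sing}.

\begin{cla}\emph{An estimate in regions of constant sign.}\end{cla}

Let $x_0\in I$ be a blow-up point, and let $J\Subset I$ be an interval centred at $x_0$. We consider two situations:
\begin{enumerate}[(A)]
\item $v=u_n$, and $u_n>0$ on $J$;
\item $v=u_0$, $u_0\ge0$ on $J$, and $x_0$ is the only blow-up point in $\bar J$.
\end{enumerate}
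Set
\[
\tau(R)=\frac{m(R)}{R^a\Psi(R)}\in[0,1],\qquad e(R)=R^{a/2}\Psi(R).
\]
By \eqref{dPsi},
\begin{equation}\label{logder}
R\Psi'/\Psi=-a\tau,\qquad Re'/e=a\big(\tfrac12-\tau\big).
\end{equation}
Fix $\tau_0\in(0,\frac14)$ with $a\tau_0<\theta$. We claim that there are $R_0,\varepsilon_0>0$ such that, for $\zeta$ near $x_0$, and for large $n$ in case (A),
\begin{equation}\label{gap}
R\le R_0\ \text{ and }\ \tau(R)\ge\tau_0\quad\Longrightarrow\quad e(R)\ge\varepsilon_0.
\end{equation}

We take $\zeta$ as the origin, and set $D=x\partial_x+\frac a2$. The kernel
\[
\K(x,\xi)=D_x\big(\kappa|x-\xi|^{-a}\big)=\frac{a\kappa}2\,\frac{\xi+x}{\xi-x}\,|x-\xi|^{-a}
\]
is antisymmetric, and it is positive for $|x|<|\xi|$. Integration by parts gives
\[
\int_{-R}^Rf(u_n)\,Du_n\de x=R\big[F(u_n(R))+F(u_n(-R))\big]-s\lambda^{(n)}\int_{-R}^Ru_n^2\de x.
\]
On the left, split $u_n$ into the potentials generated by $(-R,R)$, by the rest of $J$, and by $\R\setminus J$. The first contributes zero, by antisymmetry. The third is bounded in $C^1$ near $x_0$, by \eqref{bal}. We obtain
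\begin{equation}\label{loc}
\int_{|x|<R}\int_{\xi\in J,\,|\xi|>R}\K(x,\xi)f(v(x))f(v(\xi))\de\xi\de x\le R\big[F(v(R))+F(v(-R))\big]+Cm(R)
\end{equation}
for $v=u_n$, whatever its sign. In case (B), letting $n\to\infty$ gives \eqref{loc} for $v=u_0$, provided that $\pm R\ne x_0$.

The mean of $v$ over $(-4R,4R)$ is at most $C\Psi(R)$. So we can apply \eqref{loc} with a radius $R'\in(2R,4R)$ for which $v(\pm R')\le C\Psi(R)$. Since $\K\ge c|\xi|^{-a}$ for $|x|<R$ and $|\xi|>4R$, this gives
\[
m(R)\,(1-\tau(4R))\,\Psi(4R)\le CR(1+\Psi(R))^{p+1}+Cm(4R).
\]
We have $4^{-a}\Psi(R)\le\Psi(4R)\le\Psi(R)$. Dividing by $R^a\Psi(R)^2$, we find that for $\Psi(R)\ge1$
\begin{equation}\label{tau}
\tau(R)\,(1-\tau(4R))\le C\big(e(R)^{p-1}+\Psi(R)^{-1}\big).
\end{equation}

Choose $\varepsilon$ small and $K$ large, so that the right-hand side of \eqref{tau} is at most $\tau_0/8$ whenever $e\le2\varepsilon$ and $\Psi\ge K$. By Step 1 and the convergence in $L^1$, there is a small $R_0$ such that $\Psi(R_0)\ge K$ for $\zeta$ near $x_0$ and large $n$.

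Suppose that $R_1\le R_0$, $\tau(R_1)\ge\tau_0$ and $e(R_1)\le\varepsilon$. On $[R_1,4R_1]$ we then have $\tau\ge\tau_0/4$ and $e\le2e(R_1)$. By \eqref{tau}, $\tau\ge\frac12$ on $[4R_1,16R_1]\cap(0,R_0]$, so $e$ does not increase there. Iterating, we get
\[
2e(R_1)\ge e(R_0)\ge KR_0^{a/2}.
\]
This proves \eqref{gap} with $\varepsilon_0=\min\{\varepsilon,\frac12KR_0^{a/2}\}$.

\begin{cla}\emph{All blow-up points lie in $Z$. Moreover, in case {\rm(B)} we have $u_0\le C|x-x_0|^{-a/2}$ near $x_0$.}\end{cla}

A blow-up point outside $Z$ gives case (A), up to a change of sign. So if either assertion fails, there are functions $v_j$ as in (A) or (B), points $\xi_j\to x_0$ and radii $r_j\to0$ such that $v_j$ is continuous on $[\xi_j-r_j,\xi_j+r_j]$ and $r_j^{a/2}v_j(\xi_j)\to\infty$.

Let $\zeta_j$ maximize $(r_j-|x-\xi_j|)^{a/2}v_j(x)$, and let $\mu_j=v_j(\zeta_j)^{-2/a}$. The functions $\mu_j^{a/2}v_j(\zeta_j+\mu_j\,\cdot)$ are locally uniformly bounded and equal to $1$ at the origin. Since $f(v_j)\ge0$ on $J$, they converge locally uniformly to a solution $U\ge0$ of
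\[
U=\kappa|x|^{-a}*U^p+\ell,\qquad U(0)=1.
\]
Here the constant $\ell\ge0$ is the limit of the potential of the mass escaping to infinity. The convolution is finite and $U\ge\ell$, so $\ell=0$. Hence $U$ is a bubble.

For fixed $L$, the quantities $\tau(L\mu_j)$ and $e(L\mu_j)$ for $v_j$ at $\zeta_j$ converge to the corresponding quantities for the density $U^p$ at radius $L$. As $L\to\infty$, these tend to $1$ and to $0$ respectively. This contradicts \eqref{gap}.

\medskip
From now on, let $x_0\in Z$ be a blow-up point. On each side of $x_0$, and close to it, $u_0$ is regular and does not change sign. So Lemma \ref{lobe} applies there to $u_0$ or to $-u_0$. Set $b(R)=R^sh_0(x_0,R)^{1/2}$. We apply Lemma \ref{lobe} i) with centres $x_0\pm4R$ and $r=R$. Using Lemma \ref{pos} i), we get for small $R$
\begin{equation}\label{ann}
\int_{3R<|x-x_0|<5R}|f(u_0)|\de x\le CR^ab(R).
\end{equation}
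If $b(R)$ were bounded as $R\to0$, then \eqref{ann} would give $\Psi_{u_0}(x_0,R)\le C\log(1/R)$, against \eqref{sing}. Hence
\begin{equation}\label{unb}
\limsup_{R\to0}b(R)=\infty.
\end{equation}

\begin{cla}\emph{We have $x_0\ne\pm1$, and $u_0$ has the same sign on both sides of $x_0$.}\end{cla}

If $x_0=\pm1$, we apply Lemma \ref{dir} on the exterior side. With Lemma \ref{pos} i) it gives $h_0(x_0,R)\le C\sup_nH_n$, which contradicts \eqref{unb}.

Suppose now that $u_0\le0$ on the left of $x_0$ and $u_0\ge0$ on the right; the other case is symmetric. Fix a small semicircle $S$ centred at $x_0$. For small $R$, Lemma \ref{lobe} ii) gives two intervals $J_\pm$ of length $cR$, within distance $R$ of $x_0\pm4R$, on which $|u_0|\ge cb(R)$. By Lemma \ref{pos} iii),
\[
h_0\ge F(cb(R))\max\{\omega_{J_-},\omega_{J_+}\}.
\]
Join the midpoints of $J_\pm$ by the path $P$ of height $R$ described in Lemma \ref{top}. On $P$ we have $\max\{\omega_{J_-},\omega_{J_+}\}\ge c$. That lemma then gives $cF(cb(R))\le\max_Sh_0$, which again contradicts \eqref{unb}.

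\begin{cla}\emph{Conclusion.}\end{cla}

Up to a change of sign, we are now in case (B). We take $\zeta=x_0$ as the origin.

First, $e(R)\ge\varepsilon_0$ for all $R\le R_0$. Indeed, suppose that $e(R_1)<\varepsilon_0$. By \eqref{gap} and \eqref{logder}, we would have $e<\varepsilon_0$ and $\tau<\tau_0$ on the whole of $(0,R_1]$. Then $\Psi\le CR^{-a\tau_0}$, against \eqref{sing}.

Since $f(u_0)\ge0$ on $J$, we have $u_0(\pm R)\ge c\Psi(R)-C$. Together with Step 3, this gives
\[
0<\nu:=\liminf_{x\to0}|x|^{a/2}u_0(x)\le\limsup_{x\to0}|x|^{a/2}u_0(x)<\infty.
\]
Take points $x_j\to0$ realizing the lower limit. The functions $|x_j|^{a/2}u_0(x_j\,\cdot)$ converge locally uniformly in $\R\setminus\{0\}$ to a solution $U$ of \eqref{int} such that
\[
\nu\le|x|^{a/2}U(x)\le C,\qquad U(1)=\nu.
\]
By Fatou's lemma, \eqref{loc} gives
\begin{equation}\label{last}
\int_{|x|<1}\int_{|\xi|>1}\K(x,\xi)U(x)^pU(\xi)^p\de\xi\de x\le\frac{U(1)^{p+1}+U(-1)^{p+1}}{p+1}.
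\end{equation}

We show that $U$ is even by the method of moving spheres, as in \cite{CLO,Li,CJSX}. A M\"obius transformation sending $0,\infty$ to $-1,1$ turns $U$ into a solution $V$ of \eqref{int} which is singular exactly at $\pm1$, and whose Kelvin transform is bounded near $0$. Set $V_r(x)=(r/|x|)^aV(r^2/x)$. We need to show that $V=V_1$.

For $|x|<r<1$,
\[
V(x)-V_r(x)=\int_{-r}^rk_r(x,\xi)\,(V^p-V_r^p)(\xi)\de\xi,\qquad0<k_r\le\kappa|x-\xi|^{-a}.
\]
Let $A_r=\{|x|<r:V>V_r\}$. The Hardy--Littlewood--Sobolev inequality gives
\[
\|V-V_r\|_{L^{p+1}(A_r)}\le C\,\|V\|_{L^{p+1}(A_r)}^{p-1}\,\|V-V_r\|_{L^{p+1}(A_r)}.
\]
So $A_r$ is empty for small $r$. If $A_r$ is empty for some $r<1$, then $V<V_r$ in $(-r,r)$, because $V_r$ is unbounded there and $V$ is not. Hence $|A_{r'}|\to0$ as $r'\downarrow r$, and $A_{r'}$ is empty for $r'$ close to $r$. It follows that $V\le V_1$ in $(-1,1)$. The same argument applied to $V_1$ gives $V=V_1$.

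Thus $U(\pm1)=\nu$. Let $\sigma(x)=\nu^p|x|^{\frac a2-1}$. Since $U^p\ge\sigma$, we have
\[
2U(x)^pU(\xi)^p\ge\sigma(x)U(\xi)^p+U(x)^p\sigma(\xi).
\]
Moreover $|x|^{\frac a2-1}D\phi=(x|x|^{\frac a2-1}\phi)'$, and $\K$ is antisymmetric. So for $|x|<1<|\xi|$,
\begin{align*}
\int_{|x|<1}\sigma(x)\K(x,\xi)\de x&=\nu^p\kappa\big(|1-\xi|^{-a}+|1+\xi|^{-a}\big),\\
\int_{|\xi|>1}\sigma(\xi)\K(x,\xi)\de\xi&=\nu^p\kappa\big(|1-x|^{-a}+|1+x|^{-a}\big).
\end{align*}
By \eqref{int}, the left-hand side of \eqref{last} is therefore at least $\frac12\nu^p(U(1)+U(-1))=\nu^{p+1}$. The right-hand side equals $\frac2{p+1}\nu^{p+1}$, which is smaller. This contradiction shows that there are no blow-up points.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S7}

Set $q=p$ in case i), and let $\bar\lambda<\lambda_k$ be the prescribed value of the parameter. We write the problem as
\[
u=G(\lambda u+|u|^{q-1}u),\qquad(\lambda,u)\in\R\times C(\bar I),
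\]
where the Green operator $G$ is compact. Let $\mathcal S$ be the closure of the set of nontrivial solutions. By Lemma A below, every eigenvalue is simple. By Rabinowitz's theorem \cite{Rab}, the trivial solutions in $\mathcal S$ are exactly the points $(\lambda_j,0)$. Moreover, the component $\mathcal C$ of $\mathcal S$ containing $(\lambda_k,0)$ is either unbounded or contains a point $(\lambda_j,0)$ with $j\ne k$.

For $(\lambda,u)\in\mathcal S$ with $\lambda\ge0$, let $n(\lambda,u)$ be the number of zeros of $u$ in $I$ if $u\not\equiv0$, and set $n(\lambda_j,0)=j-1$. This function is locally constant. Indeed, along a convergent sequence of nontrivial solutions, the normalized functions $u/\|u\|_\infty$ converge, up to a subsequence, in $C^1_{\rm loc}(I)$, and their quotients by $\delta^s$ converge in $C(\bar I)$. The limit is a multiple of a nontrivial solution or an eigenfunction. By Theorem \ref{T2} i), ii) and Lemma A, the number of zeros is eventually that of the limit.

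Let
\[
\Sigma=\{(\lambda,u)\in\mathcal S:\ \lambda\ge\bar\lambda,\ n(\lambda,u)=k-1\}.
\]
This set is compact. In case i) this follows from Lemma \ref{Hbound} and Proposition \ref{comp}. In case ii), \eqref{poh} reads
\[
s\lambda\int_Iu^2\de x+\Big(\frac1{q+1}-\frac a2\Big)\int_I|u|^{q+1}\de x=2H,
\]
and the bracket is positive. So Lemma \ref{Hbound} bounds $\lambda$ and the energy, and the usual subcritical bootstrap bounds $\|u\|_\infty$.

Suppose that $\Sigma$ contains no point with $\lambda=\bar\lambda$. Then $\Sigma$ is open and closed in $\mathcal S$, so $\mathcal C\subset\Sigma$. This excludes both alternatives of Rabinowitz's theorem. Hence $\Sigma$ contains a point $(\bar\lambda,u)$, and $u\not\equiv0$ because $\bar\lambda\ne\lambda_k$. Its $k-1$ zeros are simple by Theorem \ref{T2}.\qed

\section*{Appendix: The eigenfunctions}

The simplicity of the eigenvalues is proved in \cite{FGMP}, and for the number of zeros see \cite[Theorem 1.3]{Zhang}. Both facts also follow quickly from Theorem \ref{T2}.

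\begin{lemmaA}
For every $s\in(0,1)$ and $k\ge1$, the eigenvalue $\lambda_k$ is simple, and its eigenfunction has exactly $k-1$ zeros in $I$.
\end{lemmaA}

\begin{proof}
A two-dimensional eigenspace would contain a nonzero function with $(u/\delta^s)(1)=0$, against Theorem \ref{T2} i).

To count the zeros we let $s$ vary in $(0,1]$. By \cite{BGR}, the Green function satisfies
\[
\frac{G_s(x,\xi)}{(1-x^2)^s}=\frac{(1-\xi^2)^s}{4^s\Gamma(s)^2}\int_0^1\frac{t^{s-1}\de t}{\sqrt{(x-\xi)^2+t(1-x^2)(1-\xi^2)}},
\]
and this formula also holds for $s=1$. The square root is at least $|x-\xi|$, and at least $\frac12\sqrt t\,(1-\xi^2)$. So the kernel is bounded by $C|x-\xi|^{s-1}$, and it is jointly continuous off the diagonal. It therefore defines compact operators on $C(\bar I)$ which depend continuously on $s$ in norm.

Since all eigenvalues are simple, the $k$-th eigenfunction $\phi_s$ can be chosen so that $\phi_s/(1-x^2)^s$ depends continuously on $s\in(0,1]$ in $C(\bar I)$. The interior estimates for $\Ds$ are uniform as $s\to1$ (see \cite[Lemma 4.4]{CSi}), so $\phi_s$ is also continuous in $C^1_{\rm loc}(I)$. By Theorem \ref{T2} i), ii), which hold trivially for $s=1$, the number of zeros of $\phi_s$ is locally constant in $s$. For $s=1$ it equals $k-1$.
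\end{proof}

\end{document}
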